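\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\EE{\mathbb{E}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}
\def\Rep{\mathrm{Re}\,}
\def\Imp{\mathrm{Im}\,}
\newcommand{\n}[1]{\|#1\|}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\alph*)}

\title[Complex interpolation and imaginary powers]{No way back from complex interpolation to bounded imaginary powers}
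\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a sectorial operator $A$ in a Banach space $X$ has bounded imaginary
powers, then $D(A^\theta)=[X,D(A)]_\theta$ for $0<\theta<1$. In Hilbert
spaces the converse holds by a theorem of Yagi. We show that it fails in
$L^p$ for every $p\in(1,\infty)\setminus\{2\}$, even for $R$-sectorial
operators of angle zero. The identity may also hold for $\theta=\frac12$
alone, and it implies neither maximal regularity nor closedness of operator
sums. The converse holds in all closed subspaces of $\ell^2(Z)$ if and only
if $Z$ is isomorphic to a Hilbert space. Finally, we identify the condition
that has to be added in a general Banach space. The proofs compare different
Littlewood-Paley type norms for the same operator.
\end{abstract}

\maketitle

\section{Introduction and main idea of the approach}\label{sec:intro}

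Let $A$ be a densely defined and invertible sectorial operator in a complex
Banach space $X$. If $A$ has bounded imaginary powers (BIP), then
\begin{equation}\label{eq:id}
 D(A^\theta)=[X,D(A)]_\theta
\end{equation}
for all $\theta\in(0,1)$, where the brackets denote complex interpolation.
This theorem goes back to Seeley (\cite{Se}, 1971). It is the usual tool for
identifying fractional domains of elliptic operators with Bessel potential
spaces. If $X$ is a Hilbert space, then \eqref{eq:id} conversely implies BIP.
This is due to Yagi (\cite{Ya}, 1984), and a single $\theta$ suffices, see
\cite{AMN}. In Hilbert spaces one can thus read off BIP, and with it a
bounded $H^\infty$-calculus, from the fractional domains.

We study the problem whether \eqref{eq:id} implies BIP beyond Hilbert spaces,
and in particular in $L^p$. To our knowledge, neither a proof nor a
counterexample has been given. For other interpolation methods the situation
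is well understood. By Dore's theorem (\cite{Do}, 1999), $A$ has a bounded
$H^\infty$-calculus in the real interpolation spaces $(X,D(A))_{\theta,q}$,
hence also in $X$ if one of these spaces equals $D(A^\theta)$. For
Rademacher and Gaussian interpolation there are similar results under
$R$-sectoriality assumptions, due to Kalton-Kunstmann-Weis (\cite{KKW}, 2006)
and Kalton-Lorist-Weis (\cite{KLW}, 2023). One might therefore expect that
\eqref{eq:id} implies BIP at least for $R$-sectorial operators in $L^p$. We
show that this is not so.

Related to our problem is the recent work of Haak and Kunstmann \cite{HK} on
closed operator sums. They attach to each interpolation method a norm on
Littlewood-Paley expressions $t\mapsto\psi(tA)x$ and a matching boundedness
condition for families of operators. For the complex method, following
\cite{LL}, the norm is taken of the Mellin transform of this expression. They
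use this description for operators that are assumed to have BIP. We use it in
Section~\ref{sec:converse} without this assumption. The idea of our
counterexamples can be
sketched as follows.

Let $B=\sum_n2^n\Delta_n$ for a Schauder decomposition $(\Delta_n)$. The
Littlewood-Paley pieces of $x$ are the vectors $\Delta_nx$, and there are
three ways to measure them:
\begin{equation}\label{eq:three}
 \n{\Delta_nx},\qquad
 \EE\Big\|\sum_n\eps_n\Delta_nx\Big\|,\qquad
 \Big\|\sum_n2^{int}\Delta_nx\Big\|.
\end{equation}
Single pieces are relevant for sectoriality, random sums for
$R$-sectoriality, and trigonometric sums for the complex method. Suppose that
$B$ has BIP. Take a second operator $K$ with BIP that commutes with the
$\Delta_n$ and is such that $K$ and $K^{-1}$ are unbounded. Put $A=BK^i$. Then
\begin{equation}\label{eq:idea}
 A^s=B^sK^{is},\qquad A^{it}=B^{it}K^{-t},\qquad s,t\in\R.
\end{equation}
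So $A$ has the same fractional domains as $B$ and inherits \eqref{eq:id},
while its imaginary powers are unbounded. The difficulty is that $A$ has no
reason to be sectorial, since the spectrum of $K^i$ winds around the origin.
We overcome it by constructing a norm in which single pieces and random sums
see $K$ as a quasinilpotent perturbation of the identity. Only the
trigonometric sums see that $K$ is unbounded.

Section~\ref{sec:key} turns \eqref{eq:idea} into a general lemma. In
Section~\ref{sec:Lp} we obtain the main result: in every space that contains a
complemented copy of $\ell^p$, $1<p<\infty$, $p\ne2$, there is an
$R$-sectorial operator of angle $0$ that satisfies \eqref{eq:id} for all
$\theta$ and has no bounded imaginary power other than $A^0$. We also show
that \eqref{eq:id} cannot replace BIP in the Dore-Venni theorem \cite{DV},
and that it does not extrapolate from one $\theta$ to the others. In
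Section~\ref{sec:MR} we show that \eqref{eq:id} does not imply maximal
regularity, and in Section~\ref{sec:Hilbert} that Yagi's theorem
characterizes Hilbert spaces. Section~\ref{sec:converse} contains the
converse of Seeley's theorem that is true in all Banach spaces.

Several ingredients have a history. Schauder multipliers were used for
counterexamples by Baillon-Cl\'ement \cite{BC}, Venni \cite{Ve}, Lancien
\cite{La} and Kalton-Lancien \cite{KL}; see the survey \cite{Fa}. The
multiplier $(2^n)$ for the trigonometric system is a standard operator with
BIP and without a bounded $H^\infty$-calculus. Haase \cite{Ha03} used an
intersection of weighted Lebesgue spaces to obtain imaginary powers of large
growth, and Kalton \cite{Ka} constructed operators whose $H^\infty$-angle
exceeds their angle of sectoriality. Our spaces are placed inside $\ell^p$ by
a theorem of Rosenthal \cite{Ro}, recalled in Appendix~\ref{app}.

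\section{Preliminaries}\label{sec:prelim}

All spaces are complex. Let $\Sigma_\om=\{\la\ne0:|\arg\la|<\om\}$. In this
paper a \emph{sectorial} operator $A$ is densely defined, has $0\in\rho(A)$,
and is such that $\{\la R(\la,A):\la\notin\Sigma_\om\}$ is defined and bounded
for some $\om<\pi$. The infimum of these $\om$ is its angle. Replacing
``bounded'' by ``$R$-bounded'' defines \emph{$R$-sectorial} operators and
their angle. We refer to \cite{HNVW} for $R$-boundedness and write $(\eps_n)$
for a Rademacher sequence. The space $D(A^s)$ carries the norm $\n{A^sx}$.
The function $z\mapsto A^z$ is holomorphic for $\Rep z<0$, and the Dunford
integral gives
\begin{equation}\label{eq:powers}
 \n{A^z}\le Ce^{\pi|\Imp z|},\qquad -4\le\Rep z\le-1 .
\end{equation}
We use Seeley's theorem in the form \cite[1.15.3]{Tr}: if $B$ has BIP, then
\begin{equation}\label{eq:seeley}
 [D(B^\alpha),D(B^\beta)]_\theta=D(B^{(1-\theta)\alpha+\theta\beta}),
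 \qquad 0\le\alpha<\beta,\quad 0<\theta<1.
\end{equation}

The operator $K$ in \eqref{eq:idea} will be a function of a shift. Let $V$ be
the space of finitely supported sequences $\xi=(\xi_j)_{j\ge0}$ in $\C^2$, and
let $V_N$ consist of those supported in $\{j<N\}$. For $1<q<\infty$ let
$|\xi|_q$ be the $\ell^q$-norm of all coordinates of $\xi$, and put
\[
 |\xi|_{q,w}:=\big|(j!\,\xi_j)_j\big|_q .
\]
Let $\cO$ be the algebra of germs at $0$ of holomorphic functions with values
in the $2\times2$ matrices, which carry the Euclidean operator norm. Scalar
functions are identified with multiples of $I$. For $g=\sum_kg_kz^k\in\cO$ we
put
\[
 (g(S)\xi)_j:=\sum_{k\ge0}g_k\xi_{j+k},\qquad
 [g]:=\sum_{k\ge0}\frac{\n{g_k}}{k!}<\infty.
\]
Here $S$ is the backward shift. The map $g\mapsto g(S)$ is an algebra
homomorphism, and each $V_N$ is invariant. We let
\[
 \cM_q:=\{g\in\cO: g(S)\text{ is bounded on }(V,|\cdot|_q)\}.
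\]
For $F\in\cO$ with $F(0)=I$ and $\zeta\in\C$ we define the germ
$F^\zeta:=\exp(\zeta\log F)$, where $\log F(0)=0$. Two examples will be
needed:
\begin{equation}\label{eq:cG}
 c(z):=\frac{1+z}{1-z},\qquad
 G(z):=\begin{pmatrix}1&-4z\\4z&1-16z^2\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:shift}
Let $1<q<\infty$ and $g\in\cO$.
\begin{enumerate}
\item We have $|g(S)\xi|_{q,w}\le2[g]\,|\xi|_{q,w}$. If $g$ is holomorphic
near $\{|z|\le\rho\}$, then $[g]\le e^{1/\rho}\sup_{|z|\le\rho}\n{g(z)}$.
\item Every $g\in\cM_q$ extends to a bounded holomorphic function on the unit
disc.
\item We have $c^{i\zeta}\in\cM_q$ if and only if $\zeta\in\R$. Moreover,
$(1+c^i)^{-1}\notin\cM_q$.
\item For $\si\in\R$ we have $G^\si\in\cM_q$ if and only if $\si\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use $j!/(j+k)!\le1/k!$ for the first claim and Cauchy's estimates for the
second.

(b) Let $M$ be the norm of $g(S)$. Testing on sequences with one non-zero
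entry shows that $(g_k)$ is bounded, so the series converges for $|z|<1$. For
such $z$ and $v\in\C^2$, apply $g(S)$ to $(z^jv)_{j<J}$. As $J\to\infty$, the
$j$-th entry of the result tends to $z^jg(z)v$. Fatou's lemma gives
$|g(z)v|_q\le M|v|_q$.

(c) The function $c$ maps $(-1,1)$ onto $(0,\infty)$. Hence $c^{i\zeta}$ is
unbounded on the disc if $\zeta\notin\R$, and $(1+c^i)^{-1}$ has a pole at the
point where $c=e^\pi$. So (b) gives both negative statements. For $s\in\R$
the function $c^{is}$ is bounded on the disc. Its boundary function $m$
satisfies $|m'(\tau)|=|s\,m(\tau)/\sin\tau|$ for $\tau\notin\pi\Z$, because
$c(e^{i\tau})=i\cot(\tau/2)$. By the Marcinkiewicz multiplier theorem for
$\Z$ (see \cite[Chapter~8]{EG}), applied near each of the two singular
points, $m$ is a multiplier of $\ell^q(\Z)$. Up to a reflection, $c^{is}(S)$
is the compression of this multiplier to a half-line.

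(d) We have $\det G=1$. So $G^\si$ is a polynomial for $\si\in\Z$, and
polynomials belong to $\cM_q$. For small $z>0$ the eigenvalues of $G(z)$ are
$e^{\pm2i\arcsin2z}$, whence
\[
 \operatorname{tr}G^\si(z)=2\cos(2\si\arcsin2z).
\]
If $G^\si\in\cM_q$, then by (b) this identity persists on $[0,\frac12)$ and
its left hand side is holomorphic at $\frac12$. But the derivative of the
right hand side is unbounded as $z\uparrow\frac12$ unless $\sin\pi\si=0$.
\end{proof}

\section{The formula for $A$ and the key lemma}\label{sec:key}

For $N\in\N$ let $Z_N$ be a finite-dimensional vector space and let
$E_N:=(Z_N\otimes V_N)^N$ be equipped with some norm. We write its elements
as $x=(x_0,\dots,x_{N-1})$. Let $\Delta_n$ be the projection onto the $n$-th
entry, with $\Delta_n=0$ unless $0\le n<N$, and let
$P_k:=\sum_{n\le k}\Delta_n$ for $k\in\Z$. The operators $g(S)$ act on the
factor $V_N$ of each entry and commute with the $\Delta_n$. We fix
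$r\in(1,\infty)$ and put $E:=(\bigoplus_NE_N)_{\ell^r}$. A formula that
defines an operator on each $E_N$ also defines their direct sum in $E$, with
its maximal domain. This operator is bounded if and only if its parts are
bounded uniformly in $N$.

\begin{definition}\label{def:model}
We call $E$ a \emph{model of exponent $q\in(1,\infty)$} if the following
holds.
\begin{enumerate}[label=\upshape(M\arabic*)]
\item The operators $P_k$, $k\in\Z$, and $\sum_n2^{int}\Delta_n$, $t\in\R$,
are uniformly bounded on $E$.
\item $\n{\Delta_ng(S)}\le C[g]$ for all $n$ and all $g\in\cO$.
\item For $g\in\cO$, the operator $g(S)$ is bounded on $E$ if and only if
$g\in\cM_q$.
\end{enumerate}
For $F\in\cO$ with $F(0)=I$ we then define
\begin{equation}\label{eq:defA}
 B:=\sum_n2^n\Delta_n,\qquad A_F:=\sum_n2^n\Delta_nF(S).
\end{equation}
\end{definition}

\begin{remark}\label{rem:test}
For $z=(z_n)\in Z_N^N$ and $\xi\in V_N$ let $z\otimes\xi:=(z_n\otimes\xi)_n$.
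Then $g(S)(z\otimes\xi)=z\otimes g(S)\xi$. Hence the ``only if'' part of (M3)
holds as soon as there are $z^N\in Z_N^N$ with
\begin{equation}\label{eq:test}
 \lim_{N\to\infty}\n{z^N\otimes\xi}_{E_N}=|\xi|_q,\qquad\xi\in V.
\end{equation}
\end{remark}

\begin{lemma}\label{lem:key}
Let $E$ be a model of exponent $q$, let $F\in\cO$ with $F(0)=I$, and let
$A=A_F$.
\begin{enumerate}
\item $A$ and $B$ are sectorial of angle $0$, their resolvents commute, and
$\sup_t\n{B^{it}}<\infty$.
\item For $s>0$ we have $D(A^s)=D(B^s)$ if and only if $F^s,F^{-s}\in\cM_q$.
\item For $t\in\R$, the operator $A^{it}$ is bounded if and only if
$F^{it}\in\cM_q$.
\item If $A+B$ with domain $D(A)\cap D(B)$ is closed, then
$(I+F)^{-1}\in\cM_q$.
\item If $\{P_k:k\in\Z\}$ and $\{\Delta_ng(S):n\ge0,\ [g]\le1\}$ are
$R$-bounded, then $A$ and $B$ are $R$-sectorial of angle $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
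(a) and (e). Since $B=A_I$, it suffices to study the resolvent of $A$. Its
domain contains every $E_N$ and is therefore dense. By (M2), the operator
$A^{-1}=\sum_n2^{-n}\Delta_nF^{-1}(S)$ is bounded. Fix $\om\in(0,\frac\pi2)$
and choose $\rho>0$ such that $F$ is holomorphic near $\{|z|\le\rho\}$ and
satisfies $\n{F(z)-I}\le\frac12\sin\om$ there. For $\mu\notin\Sigma_\om$ we
have $|\mu-1|\ge\max\{1,|\mu|\}\sin\om$, hence
\[
 \n{(\mu-F(z))^{-1}}\le\frac2{\max\{1,|\mu|\}\sin\om},\qquad|z|\le\rho.
\]
Put $h_\mu:=\mu(\mu-F)^{-1}$ if $|\mu|<1$, and
$h_\mu:=\mu(\mu-F)^{-1}-I=F(\mu-F)^{-1}$ if $|\mu|\ge1$.
Lemma~\ref{lem:shift}(a) gives $[h_\mu]\le C_\om\min\{|\mu|,|\mu|^{-1}\}$. Now
let $0\ne\la\notin\Sigma_\om$ and choose $k\in\Z$ with $2^k\le|\la|<2^{k+1}$.
On each $E_N$ we have
\begin{equation}\label{eq:res}
 \la R(\la,A)=P_k+\sum_{d\in\Z}\Delta_{k+d}\,h_{2^{-k-d}\la}(S),
 \qquad [h_{2^{-k-d}\la}]\le2C_\om2^{-|d|}.
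\end{equation}
By (M1) and (M2) these operators are bounded uniformly in $\la$ and $N$. Since
$R$-bounds are countably subadditive, \eqref{eq:res} also proves (e). The
resolvents of $A$ and $B$ commute because $B$ is scalar on the range of each
$\Delta_n$. Finally, $B^{it}=\sum_n2^{int}\Delta_n$, so (M1) applies.

(b) and (c). The complex powers of a direct sum are the direct sums of the
complex powers. On $E_N$ the operator $F(S)$ is unipotent, and
\[
 A^\zeta=B^\zeta F^\zeta(S)=F^\zeta(S)B^\zeta,\qquad\zeta\in\C.
\]
Together with (M1) and (M3) this proves (c) and the ``if'' part of (b). If
$D(A^s)=D(B^s)$, then $A^sB^{-s}=F^s(S)$ and $B^sA^{-s}=F^{-s}(S)$ are bounded
by the closed graph theorem, and (M3) applies again.

(d) If $A+B$ is closed, the open mapping theorem gives
$\n{Bx}\le C(\n x+\n{(A+B)x})$ on its domain. For $y\in E_N$ take
$x=\sum_n2^{-n}\Delta_n(I+F)^{-1}(S)y$. Then $(A+B)x=y$, and $\n x\le C\n y$
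by (M2). As $Bx=(I+F)^{-1}(S)y$, the claim follows from (M3).
\end{proof}

\begin{remark}\label{rem:dual}
Assertions (a)--(d) also hold for the adjoints $A'$ and $B'$ in
$E'=(\bigoplus_NE_N')_{\ell^{r'}}$. Indeed, the proof only uses identities
between commuting operators on the spaces $E_N$ and the norms of these
operators. If $E$ is isomorphic to a complemented subspace of $\ell^r$, then
$E'$ is isomorphic to a complemented subspace of $\ell^{r'}$. In this case a
set of operators on $E$ is $R$-bounded if and only if the set of adjoints is,
see \cite[Proposition~8.4.1]{HNVW}.
\end{remark}

\section{The counterexample in $L^p$}\label{sec:Lp}

In this section and the next, let $1<p<\infty$, $p\ne2$, and let $X$ be a
Banach space that contains a complemented subspace isomorphic to $\ell^p$.
This covers every infinite-dimensional space $L^p(\Omega)$.

\begin{theorem}\label{thm:main}
There are resolvent commuting operators $A$ and $B$ in $X$, both
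$R$-sectorial of angle $0$, with $\sup_t\n{B^{it}}<\infty$ and the following
properties.
\begin{enumerate}
\item $D(A^s)=D(B^s)$ for all $s>0$. Consequently,
\[
 [D(A^\alpha),D(A^\beta)]_\theta=D(A^{(1-\theta)\alpha+\theta\beta}),
 \qquad0\le\alpha<\beta,\quad0<\theta<1 .
\]
In particular, \eqref{eq:id} holds for all $\theta\in(0,1)$.
\item $A^{it}$ is unbounded for every $t\in\R\setminus\{0\}$.
\item $A+B$ with domain $D(A)\cap D(B)$ is not closed.
\end{enumerate}
\end{theorem}

\begin{proof}
Step 1: We construct a model of exponent $p$ for $p>2$. Let $r=p$ and
$Z_N=\C$. For $x\in E_N$ put $\hat x(\tau):=\sum_n\tau^nx_n$, where
$\tau\in\T$ and $\T$ carries normalized measure. Define
\begin{equation}\label{eq:norm1}
 \n x_{E_N}:=\max\Big\{\Big(\int_\T|\hat x(\tau)|_p^p\,d\tau\Big)^{1/p},\
 \Big(\int_\T|\hat x(\tau)|_{2,w}^2\,d\tau\Big)^{1/2}\Big\}.
\end{equation}
The operator $\sum_n2^{int}\Delta_n$ rotates $\hat x$, so it is an isometry.
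The $P_k$ are uniformly bounded by the theorem of M.~Riesz. This is (M1).
Since $|\cdot|_p\le|\cdot|_{2,w}$, we have
$\n{\Delta_nx}=|x_n|_{2,w}\le\n x$, and (M2) follows from
Lemma~\ref{lem:shift}(a).

If $g\in\cM_p$, then $g(S)$ is bounded for the first expression in
\eqref{eq:norm1} by definition and for the second by
Lemma~\ref{lem:shift}(a). For the converse let $d_N$ be the $L^p(\T)$-norm of
$\sum_{n<N}\tau^n$, and let $z^N:=d_N^{-1}(1,\dots,1)$. Then
\[
 \n{z^N\otimes\xi}=\max\big\{|\xi|_p,\ d_N^{-1}N^{1/2}|\xi|_{2,w}\big\}.
\]
Since $d_N\gtrsim N^{1-1/p}$ and $p>2$, we get \eqref{eq:test}, and so (M3)
holds.

\smallskip\noindent
Step 2: We check the hypothesis of Lemma~\ref{lem:key}(e). If we use $p$-th
moments in the definition of $R$-boundedness, it suffices to find bounds on
$E_N$ that do not depend on $N$. For $k\ge0$ we have
$\widehat{P_kx}=\hat x-\tau^{k+1}P_+(\tau^{-k-1}\hat x)$, where $P_+$ is the
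Riesz projection. By Kahane's contraction principle, the $P_k$ are thus
$R$-bounded for each of the two expressions in \eqref{eq:norm1}, and hence for
their maximum.

Now take finitely many $x^i\in E_N$, $n_i\in\{0,\dots,N-1\}$ and $g_i\in\cO$
with $[g_i]\le1$. Put $y_i:=g_i(S)x^i_{n_i}$, so that
$|y_i|_{2,w}\le2|x^i_{n_i}|_{2,w}$. Both expressions in \eqref{eq:norm1} are
at most $(\int_\T|\hat x(\tau)|_{2,w}^p\,d\tau)^{1/p}$. The
Kahane-Khintchine inequality in the Hilbert space $(V_N,|\cdot|_{2,w})$
therefore gives
\begin{align*}
 \EE\Big\|\sum_i\eps_i\Delta_{n_i}g_i(S)x^i\Big\|^p
 &\le\int_\T\EE\Big|\sum_i\eps_i\tau^{n_i}y_i\Big|_{2,w}^p\,d\tau
 \lesssim\Big(\sum_i|y_i|_{2,w}^2\Big)^{p/2}\\
 &\lesssim\Big(\sum_i\int_\T|\hat x^i(\tau)|_{2,w}^2\,d\tau\Big)^{p/2}
 =\Big(\EE\int_\T\Big|\sum_i\eps_i\hat x^i(\tau)\Big|_{2,w}^2\,d\tau\Big)^{p/2}\\
 &\le\EE\Big\|\sum_i\eps_ix^i\Big\|^p .
\end{align*}

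\smallskip\noindent
Step 3: Take $F=c^i$ and $A=A_F$. Then $F^\zeta=c^{i\zeta}$. By
Lemma~\ref{lem:shift}(c), $F^s\in\cM_p$ for all real $s$, whereas
$F^{it}\notin\cM_p$ for real $t\ne0$ and $(I+F)^{-1}\notin\cM_p$. So
Lemma~\ref{lem:key} and \eqref{eq:seeley} prove all assertions in the space
$E$.

\smallskip\noindent
Step 4: By Proposition~\ref{prop:compl}, $E$ is isomorphic to a complemented
subspace of $\ell^p$. Hence $X\simeq E\oplus Y$ for some Banach space $Y$, and
$A\oplus I_Y$, $B\oplus I_Y$ have the required properties. For $1<p<2$ we
carry out Steps 1--3 with $p'$ in place of $p$, pass to adjoints by
Remark~\ref{rem:dual}, and conclude in the same way.
\end{proof}

If $X$ is a UMD space, the operator $A$ has maximal regularity by \cite{We}.
Part (c) then shows that in the Dore-Venni theorem BIP cannot be weakened to
\eqref{eq:id}, even for just one of the two operators.

In Hilbert spaces, \eqref{eq:id} for one $\theta$ implies \eqref{eq:id} for
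all $\theta$. This fails in $L^p$ as well.

\begin{theorem}\label{thm:one}
Let $m\ge2$ be an integer. There is an $R$-sectorial operator $A$ of angle $0$
in $X$ such that, for $\theta\in(0,1)$, the identity \eqref{eq:id} holds if
and only if $m\theta\in\Z$.
\end{theorem}

\begin{proof}
We use the same model with $F=G^m$, see \eqref{eq:cG}. By
Lemmas~\ref{lem:shift}(d) and~\ref{lem:key}(b), we have $D(A^s)=D(B^s)$ if and
only if $ms\in\Z$. In particular $D(A)=D(B)$, so
$[E,D(A)]_\theta=D(B^\theta)$ by \eqref{eq:seeley}. This proves the claim in
$E$, and Step~4 above carries it over to $X$.
\end{proof}

\section{Failure of maximal regularity}\label{sec:MR}

In UMD spaces, BIP of angle less than $\frac\pi2$ implies maximal regularity
\cite{DV}. To see that \eqref{eq:id} does not, we now separate the first two
expressions in \eqref{eq:three}.

\begin{theorem}\label{thm:MR}
There are sectorial operators $A$ and $B$ of angle $0$ in $X$ such that $B$
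has a bounded $H^\infty$-calculus of angle $0$ and $D(A^s)=D(B^s)$ for all
$s>0$, but $A$ is not $R$-sectorial. Thus $A$ satisfies \eqref{eq:id} for all
$\theta$, and $-A$ generates a bounded analytic semigroup without maximal
regularity on $\R_+$.
\end{theorem}

\begin{proof}
Let $p>2$, $r=p$ and $Z_N=\C$, and define
\begin{equation}\label{eq:norm2}
 \n x_{E_N}:=\max\Big\{\Big(\sum_n|x_n|_2^2\Big)^{1/2},\
 \Big(\sum_n|x_n|_{p,w}^p\Big)^{1/p}\Big\}.
\end{equation}
We have $\n{\sum_na_n\Delta_n}\le\sup_n|a_n|$ for all scalars $a_n$. This
gives (M1) and the $H^\infty$-calculus of $B$. H\"older's inequality shows
$|\cdot|_2\lesssim|\cdot|_{p,w}$, so $\n{\Delta_nx}\simeq|x_n|_{p,w}$, and
Lemma~\ref{lem:shift}(a) gives (M2). The ``if'' part of (M3) with $q=2$
follows as before, and $z^N:=N^{-1/2}(1,\dots,1)$ satisfies \eqref{eq:test}.
So $E$ is a model of exponent $2$.

Let $F=c^i$ and $A=A_F$. Then $D(A^s)=D(B^s)$ for all $s>0$ by
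Lemmas~\ref{lem:shift}(c) and~\ref{lem:key}(b). For $x\in E_N$ we have
$\Delta_n(I+F)^{-1}(S)x=2^n(2^n+A)^{-1}\Delta_nx$. If $A$ were $R$-sectorial,
we would obtain
\[
 \n{(I+F)^{-1}(S)x}
 =\EE\Big\|\sum_n\eps_n2^n(2^n+A)^{-1}\Delta_nx\Big\|
 \lesssim\EE\Big\|\sum_n\eps_n\Delta_nx\Big\|=\n x .
\]
This contradicts (M3) and Lemma~\ref{lem:shift}(c). We pass to $X$ and to
$p<2$ as in Step~4 of the proof of Theorem~\ref{thm:main}. Finally, maximal
regularity implies $R$-sectoriality in every Banach space \cite{CP}.
\end{proof}

\begin{remark}
The comparison theorem of \cite{KKW} transfers a bounded $H^\infty$-calculus
from $B$ to an almost $R$-sectorial operator $A$ with the same fractional
domains. Theorem~\ref{thm:MR} shows that in $L^p$ mere sectoriality of $A$ is
not enough, and Theorem~\ref{thm:main} shows that there is no such result for
BIP. Moreover, in both examples the part of $A$ in
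$[X,D(A)]_\theta=D(A^\theta)$ is similar to $A$. So $A$ lacks BIP,
respectively maximal regularity, in each of these interpolation spaces.
\end{remark}

\section{A characterization of Hilbert spaces}\label{sec:Hilbert}

\begin{theorem}\label{thm:hilbert}
For a Banach space $Z$ the following are equivalent.
\begin{enumerate}
\item $Z$ is isomorphic to a Hilbert space.
\item In every closed subspace $X$ of $\ell^2(Z)$, each sectorial operator
that satisfies \eqref{eq:id} for all $\theta\in(0,1)$ has BIP.
\end{enumerate}
\end{theorem}

\begin{proof}
Yagi's theorem shows that (a) implies (b); see also Remark~\ref{rem:yagi}.
Suppose that (a) fails. For finite sequences $y=(y_n)$ in a Banach space
consider the norms $(\EE\n{\sum_n\eps_ny_n}^2)^{1/2}$ and
$(\sum_n\n{y_n}^2)^{1/2}$. By Kwapie\'n's theorem \cite{Kw}, $Z$ fails type
$2$ or cotype $2$. We can therefore name these two norms $\alpha$ and $\beta$
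in such a way that there are $z^N\in Z^N$ with $\alpha(z^N)=1$ and
$\beta(z^N)\to0$. Let $Z_N$ be the span of the entries of $z^N$, and let
$r=2$.

Take independent standard complex Gaussian variables $\gamma_{j,\nu}$. For
$y=(y_{j,\nu})_{j<N,\,\nu=1,2}$ in $Z_N\otimes V_N$ define elements of
$L^2(\Omega;Z)$ by
\[
 \Gamma y:=\sum_{j,\nu}\gamma_{j,\nu}y_{j,\nu},\qquad
 \Gamma_wy:=\sum_{j,\nu}j!\,\gamma_{j,\nu}y_{j,\nu},
\]
and put
\[
 \n x_{E_N}:=\max\big\{\alpha\big((\Gamma x_n)_n\big),\
 \beta\big((\Gamma_wx_n)_n\big)\big\}.
\]
The contraction principle gives (M1) and
$\n{\Delta_nx}=\n{\Gamma_wx_n}\le\n x$. Let $U$ be an operator on $V_N$. By the
ideal property of Gaussian sums \cite[Section~6.1]{HNVW}, we have
\[
 \n{\Gamma Uy}\le\n U_2\,\n{\Gamma y},\qquad
 \n{\Gamma_wUy}\le\n U_{2,w}\,\n{\Gamma_wy},
\]
with the operator norms for $|\cdot|_2$ and $|\cdot|_{2,w}$. We apply this to
$y=x_n$ and to $y=\sum_n\eps_nx_n$. With Lemma~\ref{lem:shift}(a) we obtain
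(M2) and the ``if'' part of (M3) for $q=2$. Moreover,
\[
 \n{z^N\otimes\xi}=\max\big\{|\xi|_2,\ \beta(z^N)|\xi|_{2,w}\big\},
\]
so \eqref{eq:test} holds. Hence $E$ is a model of exponent $2$. By
Lemmas~\ref{lem:shift}(c) and~\ref{lem:key} and by \eqref{eq:seeley}, the
operator $A_F$ with $F=c^i$ satisfies \eqref{eq:id} for all $\theta$ and does
not have BIP.

Each $E_N$ is $\sqrt2$-isomorphic to a finite-dimensional subspace of a space
$L^2(\Omega';Z)$. Approximating a basis of this subspace by simple functions,
we see that $E_N$ is $2$-isomorphic to a subspace of $\ell^2(Z)$. Thus $E$ is
isomorphic to a closed subspace of $\ell^2(\ell^2(Z))=\ell^2(Z)$, and (b)
fails.
\end{proof}

\section{The missing condition}\label{sec:converse}

We now determine what has to be added to \eqref{eq:id}. Let $A$ be a sectorial
operator in an arbitrary Banach space $X$, and let
$\psi(z):=\exp(-\frac14(\log z)^2)$. This function is bounded on every sector
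$\Sigma_\om$, $\om<\pi$, and decays there faster than any power at $0$ and
$\infty$. By \eqref{eq:powers} we can define
\[
 (\cG u)(\si):=\int_\R e^{-(\si-\tau)^2}A^{i(\si-\tau)}u(\tau)\,d\tau,
 \qquad u\in L^2(\R;D(A)).
\]
Fubini's theorem in the Dunford integral gives
\begin{equation}\label{eq:symbol}
 \int_\R t^{i\si}e^{-\si^2}A^{i\si}x\,d\si=\sqrt\pi\,\psi(tA)x,
 \qquad t>0,\ x\in D(A).
\end{equation}
So $e^{-\si^2}A^{i\si}x$ is, up to normalization, the Mellin transform of the
Littlewood-Paley expression $t\mapsto\psi(tA)x$. Likewise, $\cG$ is the
Fourier multiplier with symbol $\eta\mapsto\sqrt\pi\,\psi(e^{-\eta}A)$. The
condition we need is
\begin{equation}\label{eq:G}
 \n{\cG u}_{L^2(\R;X)}\lesssim\n u_{L^2(\R;X)},\qquad u\in L^2(\R;D(A)).
\end{equation}

\begin{theorem}\label{thm:converse}
Let $\theta\in(0,1)$. If \eqref{eq:G} holds, then
\begin{equation}\label{eq:LP}
 \n x_{[X,D(A)]_\theta}\simeq
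 \Big(\int_\R e^{-2\si^2}\n{A^{\theta+i\si}x}^2\,d\si\Big)^{1/2},
 \qquad x\in D(A^3).
\end{equation}
Moreover, $A$ has BIP if and only if both \eqref{eq:id} and \eqref{eq:G} hold.
\end{theorem}

For operators with BIP, norms of the type \eqref{eq:LP} appear in
\cite[Proposition~B.5]{HK}. The point here is that BIP is not assumed.

\begin{proof}
We write $\n\cdot_\theta$ for the interpolation norm, $Q(x)$ for the right
hand side of \eqref{eq:LP}, and $\cF$ for Calder\'on's space of holomorphic
functions for the couple $(X,D(A))$, see \cite[Section~4.1]{BL}. Let
$x\in D(A^3)$.

\smallskip\noindent
Step 1: We show $Q(x)\lesssim\n x_\theta$ under \eqref{eq:G}. Let $f\in\cF$
with $f(\theta)=x$, and let $J_\delta:=(1+\delta A)^{-3}$ for $\delta>0$. For
$\si\in\R$, the function $z\mapsto e^{(z+i\si)^2}A^{z+i\si}J_\delta f(z)$ is
continuous for $0\le\Rep z\le1$ and holomorphic in the interior. It has
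Gaussian decay by \eqref{eq:powers}. Cauchy's formula at $z=\theta$ reads
\[
 e^{(\theta+i\si)^2}A^{\theta+i\si}J_\delta x
 =\frac1{2\pi}\sum_{j=0}^1(-1)^{j+1}e^{j^2+2ij\si}(\cG u_j)(\si),\qquad
 u_j(\tau):=\frac{e^{-2ij\tau}J_\delta A^jf(j-i\tau)}{j-\theta-i\tau}.
\]
We have $u_j\in L^2(\R;D(A))$, and $\n{u_j}_{L^2(\R;X)}\lesssim\n f_\cF$
uniformly in $\delta$. Thus \eqref{eq:G} gives
$Q(J_\delta x)\lesssim\n f_\cF$. We let $\delta\to0$, use Fatou's lemma, and
take the infimum over $f$.

\smallskip\noindent
Step 2: We show $\n{A^{is}x}_\theta\lesssim e^{2s^2}Q(x)$ for $s\in\R$. By
\eqref{eq:powers}, the function
$f(z):=e^{2(z-\theta)^2}A^{\theta-z+is}x$ belongs to $\cF$. It satisfies
$f(\theta)=A^{is}x$ and
\[
 \n{A^jf(j+i\tau)}\le e^2e^{-2\tau^2}\n{A^{\theta+i(s-\tau)}x},\qquad j=0,1.
\]
By \cite[Lemma~4.3.2]{BL}, $\n{f(\theta)}_\theta$ is at most the sum of the
integrals of these two boundary norms against the Poisson kernels of the
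strip. These kernels are square integrable, so
\[
 \n{A^{is}x}_\theta^2\lesssim
 \int_\R e^{-4(\si-s)^2}\n{A^{\theta+i\si}x}^2\,d\si\le e^{4s^2}Q(x)^2 .
\]
Here we used $-4(\si-s)^2\le4s^2-2\si^2$.

\smallskip\noindent
Step 3: The two estimates with $s=0$ prove \eqref{eq:LP}. If \eqref{eq:id}
holds in addition, they give
$\n{A^{is}A^\theta x}\lesssim e^{2s^2}\n{A^\theta x}$. Since
$A^\theta D(A^3)$ is dense and $A^{is}$ is closed, $A$ has BIP. Conversely,
BIP implies \eqref{eq:id} by \eqref{eq:seeley}. It implies \eqref{eq:G} by
Young's inequality, because $\n{A^{i\si}}$ then grows at most exponentially.
\end{proof}

\begin{remark}\label{rem:yagi}
Sectoriality gives $\sup_{t>0}\n{\psi(tA)}<\infty$. In a Hilbert space,
\eqref{eq:G} therefore always holds by \eqref{eq:symbol} and Plancherel's
theorem, and Theorem~\ref{thm:converse} reduces to Yagi's theorem. By
Theorem~\ref{thm:main}, in $L^p$ with $p\in(1,\infty)\setminus\{2\}$ not even
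$R$-sectoriality of angle $0$ implies \eqref{eq:G}. We do not know whether
\eqref{eq:id} implies BIP in $L^1$.
\end{remark}

\appendix

\section{Rosenthal's spaces}\label{app}

Let $2<p<\infty$. All constants in this appendix depend only on $p$. We use
the following result of Rosenthal \cite[Theorems~3 and~4]{Ro}. Let $(f_i)$ be
independent symmetric random variables, each taking at most three values,
with $\n{f_i}_p=1$ and $\n{f_i}_2=v_i$. Then
\[
 \Big\|\sum_ia_if_i\Big\|_p\simeq\max\big\{\n{(a_i)}_p,\ \n{(v_ia_i)}_2\big\},
\]
and the orthogonal projection onto their closed span is bounded on $L^p$.

\begin{lemma}\label{lem:rosenthal}
Let $u,v$ be positive weights on a finite set $\Lambda$. Then $\C^\Lambda$
with the norm $\max\{\n{ua}_p,\n{va}_2\}$ is $C_p$-isomorphic to a
$C_p$-complemented subspace of $\ell^p$.
\end{lemma}

\begin{proof}
After rescaling the coordinates we may assume $u=1$. It suffices to treat the
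sets $\{v_i\le1\}$ and $\{v_i>1\}$ separately. On the first, let $f_i$ take
each of the values $\pm\delta_i^{-1/p}$ with probability $\delta_i/2$ and
vanish otherwise, where $\delta_i^{1/2-1/p}=v_i$. We realize these variables
independently on a finite probability space, whose $L^p$-space is isometric to
some $\ell^p_m$, and apply Rosenthal's result. On the second set the norm
equals $\n{va}_2$. It is thus isometric to the norm with $u=v=1$, which has
just been treated.
\end{proof}

\begin{prop}\label{prop:compl}
If the spaces $E_N$ are normed by \eqref{eq:norm1} or by \eqref{eq:norm2},
then $(\bigoplus_NE_N)_{\ell^p}$ is isomorphic to a complemented subspace of
$\ell^p$.
\end{prop}

\begin{proof}
Since $\ell^p(\ell^p)=\ell^p$, it suffices to show that the $E_N$ are
uniformly isomorphic to spaces as in Lemma~\ref{lem:rosenthal}. The norm
\eqref{eq:norm2} already has this form. For \eqref{eq:norm1} we use the
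Marcinkiewicz-Zygmund inequalities \cite[Chapter~X, \S7]{Zy}. They state that
polynomials $f$ in $\tau$ of degree less than $N$ satisfy
\[
 \int_\T|f(\tau)|^p\,d\tau\simeq\frac1N\sum_{\tau^N=1}|f(\tau)|^p,
\]
with equality if $p$ is replaced by $2$. Apply this to each coordinate of
$\hat x$. The bijection $x\mapsto(\hat x(\tau))_{\tau^N=1}$ then identifies
$E_N$, up to a constant, with the space of Lemma~\ref{lem:rosenthal} for the
weights $u=N^{-1/p}$ and $v=N^{-1/2}j!$.
\end{proof}

\end{document}
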